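\documentclass{article}
\usepackage{amsmath,amssymb}
\def\vl{{\boldsymbol\ell}}
\def\vm{{\bf m}}
\def\vx{{\bf x}}
\def\cE{{\cal E}}

\begin{document}

\title{Many-body eigenstates of a vortex in cyclotron motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau levels of a quantized vortex, previously obtained from trial wave functions, are derived as eigenstates of a many-body Hamiltonian. The system consists of $N$ weakly interacting bosons on a sphere with one flux quantum, with $N\to\infty$ at any fixed ratio of the radius $R$ to the healing length. The ground state is exactly $(N+1)$-fold degenerate, and all low-lying levels are found with their quantum numbers. They include an equally spaced ladder with degeneracies $N+1+2n$. On a large sphere its spacing is asymptotically $\sqrt2\,\hbar c/R+3\hbar^2/8mR^2$, where $c$ is the speed of sound, instead of the inverse logarithm found variationally. The proof rests on an identity which shows that the symmetric vortex is the unique Gross--Pitaevskii minimizer at every coupling.
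\end{abstract}

The Magnus force on a vortex in a superfluid film has the form of a Lorentz force, with one flux quantum for each particle of the fluid \cite{HW}. The states of a vortex are therefore expected to fall into Landau levels. Tang \cite{Tang1,Tang2} gave this expectation a microscopic basis by superposing Feynman wave functions with the projection method \cite{GCM}. For a constant ground state in a disk, he found numerically a set of highly degenerate levels, whose spacing grows with the level index and falls logarithmically with the radius. However, trial functions do not decide whether the Hamiltonian has such levels, and there are reasons for caution. The overlap of two vortex states depends on the compressibility, which a product state misrepresents \cite{NAT,AAG}. The vortex mass depends on how it is measured, and the cyclotron resonance of an empty core is strongly damped by sound \cite{DAN,TA}.

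In this paper I determine the actual low-lying eigenstates for weak interactions. I use a sphere with one flux quantum, which holds a single vortex and has no boundary; its mean-field vortex was studied by Chen {\em et al.}\ \cite{Chen}. Bogoliubov's theory is known to be exact for large $N$ when the mean-field minimizer is unique and nondegenerate \cite{Sei,LNSS}, and it has been extended to several isolated minimizers \cite{NS}. Here there are two obstacles. The minimizer has to be identified, and it belongs to a continuous family. For the first I combine the energy splitting of Lassoued and Mironescu \cite{LM} with a weighted form of Mironescu's Pohozaev identity in the plane \cite{Mir}. Related uniqueness theorems were recently obtained for the disk \cite{CLWY} and for a planar vortex with a self-consistent magnetic field \cite{mag}; I know of none for the sphere. The second obstacle is removed by adding conserved quantities to the Hamiltonian. The outcome confirms the degeneracy and the weighting functions found by Tang, but changes the law for the gap.

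Take $N$ bosons of mass $m$, and measure lengths in units of $R$ and energies in units of $\hbar^2/2mR^2$. The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^N D_j^\dagger D_j+\frac{g}{N-1}\sum_{i<j}v_d(\vx_i,\vx_j),\qquad
D=\Bigl(\partial_\theta,\ \frac{\partial_\phi+iA}{s}\Bigr),
\end{equation}
where $s=\sin\theta$, $A=\cos^2(\theta/2)$ and $g>0$. The potential $v_d\ge0$ is a bounded function of the distance, with range $d$ and unit integral. In this gauge $\psi$ is regular at the south pole, and $e^{i\phi}\psi$ is regular at the north pole. The one-particle angular momentum $\vl$ obeys $D^\dagger D=\vl^2-\frac14$, $\ell_z=-i\partial_\phi+\frac12$, and $\ell_\pm f(\theta)=e^{\pm i\phi}(\pm f'-Vf)$ with $V=A/s$. The total angular momentum is conserved, so the eigenstates form multiplets of $2L+1$ states.

Let $\cE_d(u)=\langle u^{\otimes N},Hu^{\otimes N}\rangle/N$ be the Hartree energy, and let $\cE_0$ be its contact limit. For the latter it is convenient to fix the chemical potential $\mu>\frac12$ and use
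\begin{equation}
F(\psi)=\int\Bigl[|D\psi|^2+\frac\mu2(1-|\psi|^2)^2\Bigr].
\end{equation}
Integrals without a differential are over the unit sphere. Let $f\ge0$ minimize $F$ among real functions of $\theta$, and put $g=\mu\int f^2$. The healing length is $\xi=\mu^{-1/2}$, and $mc^2=\mu\hbar^2/2mR^2$. A Bogoliubov mode with frequency $\omega$ and angular momentum $k$ is a solution $a\,e^{i(k\phi-\omega\tau)}+b\,e^{-i(k\phi-\omega\tau)}$ of the linearized Hartree equation, with $\tau$ the time and $\int(a^2-b^2)>0$. For the contact interaction the equations are
\begin{equation}
h_ka+\mu f^2(a+b)=\omega a,\qquad h_{-k}b+\mu f^2(a+b)=-\omega b, \label{eq:bdg}
\end{equation}
where $h_k=-s^{-1}\partial_\theta s\,\partial_\theta+(k+A)^2/s^2-\mu(1-f^2)$. I shall prove three statements.

\smallskip
(I) {\em For every $g>0$, and for $d$ zero or sufficiently small, $\cE_d$ has a unique minimizer $u$ up to rotation and phase. It is axially symmetric, with $\ell_zu=u/2$, and these symmetries give the only null vectors of its Hessian. For $d=0$ it is proportional to $f$.}

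\smallskip
(II) {\em Fix $g$ and such a $d>0$, and let $(\omega_i,k_i)$ be the modes of nonzero frequency. For all large $N$ the ground state of $H$ is a single multiplet, with $L=N/2$ and energy $E_0$. Every multiplet obeys $|L-N/2|\le C(E-E_0+1)$, with $C$ independent of $N$. For each integer $n$, the ordered excitation energies of the multiplets with $L=N/2+n$ converge as $N\to\infty$, with multiplicity, to the numbers}
\begin{equation}
\sum_i\nu_i\omega_i,\qquad\text{where}\quad\sum_i\nu_ik_i=n,\quad\nu_i=0,1,2,\dots \label{eq:spec}
\end{equation}
{\em As $d\to0$ the $\omega_i$ tend to the frequencies of Eq.~(\ref{eq:bdg}).}

\smallskip
(III) {\em For $k\ne0$, label those frequencies in increasing order by $l=|k|,|k|+1,\dots$ For fixed $l$ and $k$, as $\mu\to\infty$,}
\begin{equation}
\omega_{l,k}=\sqrt{2\mu\,l(l+1)}+{\rm sgn}(k)\,\min(|k|,2)\,\frac{2l+1}{4}+O\Bigl(\frac{\ln\mu}{\sqrt\mu}\Bigr). \label{eq:asym}
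\end{equation}
{\em For fixed $n\neq0$ and large $\mu$, the lowest of the numbers (\ref{eq:spec}) is $\omega_{|n|,n}$.}
\smallskip

The proof of (I) begins with the profile $f$. It is not zero, because $\sin(\theta/2)$ is an eigenfunction of $D^\dagger D$ with eigenvalue $\frac12<\mu$. It satisfies
\begin{equation}
s^{-1}(sf')'=[V^2-\mu(1-f^2)]f, \label{eq:f}
\end{equation}
is positive for $\theta>0$, and has a simple zero at $\theta=0$. It is nondecreasing. Otherwise a local maximum, where the bracket is $\le0$, would be followed by a lower local minimum, where it is $\ge0$, although both $V$ and $f$ are smaller there. Evaluating Eq.~(\ref{eq:f}) at $\theta=\pi$ then gives $f\le1$.

Introduce $t=\ln\tan(\theta/2)$, so that $\partial_t=s\partial_\theta$, $A_t=-2A(1-A)$ and $s_t/s=2A-1$. Put $y=f_t/f$. The Wronskian of $f$ and $\sin(\theta/2)$ is $W=(y-A)f\sin(\theta/2)$. It vanishes at $t=\pm\infty$, and
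\[
W_t=s^2f\sin(\theta/2)\,[\tfrac12-\mu(1-f^2)].
\]
The bracket is increasing, so $W<0$. The bracket also exceeds $-\mu$, and $\int_{-\infty}^ts^2dt=2(1-A)$. Hence
\begin{equation}
0\le y<A,\qquad A-y\le2\mu(1-A). \label{eq:y}
\end{equation}
In particular $f^2/(1-A)$ decreases. The weight that I need, and its resulting bound, are
\begin{equation}
p(t)=\frac2A\int_t^\infty Af^2\,dt'\le\frac{2f^2}{A(1-A)}\int_t^\infty A(1-A)\,dt'=\frac{f^2}{1-A}. \label{eq:p}
\end{equation}
It has finite limits at $t=\pm\infty$, and it obeys $(pA)_t=-2Af^2$, that is, $p_t=2p(1-A)-2f^2$.

Now let $\psi$ minimize $F$ among all wave functions. A minimizer exists by compactness and is smooth. Because the flux is not zero, $\psi$ vanishes somewhere, and I rotate this point to the north pole. The quotient $w=\psi/f$ satisfies
\begin{equation}
w_{tt}+w_{\phi\phi}+2yw_t+2iAw_\phi+\mu s^2f^2(1-|w|^2)w=0. \label{eq:w}
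\end{equation}
Taylor expansion at the poles gives $w=c_1+c_2e^{-2i\phi}+O(e^t)$ as $t\to-\infty$, and $w=c_3+O(e^{-t})$ as $t\to\infty$; these expansions may be differentiated. Write $j={\rm Im}(\bar ww_\phi)$ and $U=(1-|w|^2)^2$. An integration by parts with Eq.~(\ref{eq:f}) gives
\begin{equation}
F(\psi)-F(f)=\iint\Bigl[f^2\bigl(|w_t|^2+|w_\phi|^2+2Aj\bigr)+\frac\mu2s^2f^4U\Bigr]dt\,d\phi. \label{eq:split}
\end{equation}
The current $j$ has no definite sign. To remove it, multiply Eq.~(\ref{eq:w}) by $p\bar w_t$, take the real part, and integrate, using $\partial_t\int j\,d\phi=2\int{\rm Im}(\bar w_tw_\phi)\,d\phi$. The result is
\begin{equation}
0=\iint\Bigl[\frac{p_t}2\bigl(|w_\phi|^2-|w_t|^2\bigr)+2py|w_t|^2+(pA)_tj+\frac\mu4(ps^2f^2)_tU\Bigr]dt\,d\phi. \label{eq:poho}
\end{equation}
The only boundary term that does not vanish by decay is $p\int(\frac12|w_\phi|^2+Aj)\,d\phi$ at $t=-\infty$, and it equals $2\pi p\,(2-2)|c_2|^2=0$. In the sum of Eqs.~(\ref{eq:split}) and (\ref{eq:poho}) the current cancels:
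\begin{align}
F(\psi)-F(f)=\iint\Bigl\{&\bigl[2f^2-p(1-A)+2py\bigr]|w_t|^2+p(1-A)|w_\phi|^2\nonumber\\
&+\frac\mu2\,p\,(A+y)s^2f^2U\Bigr\}dt\,d\phi. \label{eq:key}
\end{align}
All three coefficients are positive by Eqs.~(\ref{eq:y}) and (\ref{eq:p}), while the left side is $\le0$. Thus $w$ is a constant of modulus one, and $f$ is the unique minimizer up to rotation and phase.

The same identity gives the null vectors of the Hessian. A null vector $\eta$ solves the linearized equation. The values at the north pole of the two rotational null vectors span the complex plane, so I subtract a combination of them to make $\eta$ vanish there. The calculation above then applies to $w=\eta/f$, with $U$ replaced by $4({\rm Re}\,w)^2$ and with zero on the left of Eq.~(\ref{eq:key}). It shows that $\eta$ is a real multiple of $if$.

For normalized $u$ one has $F(\sqrt{g/\mu}\,u)=(g/\mu)(\cE_0(u)-\mu)+2\pi\mu$, so (I) holds for $d=0$. Every $g>0$ occurs. Indeed $f$ depends continuously on $\mu$ by uniqueness, vanishes as $\mu\to\frac12$, and tends to one as $\mu\to\infty$ by Eq.~(\ref{eq:prof}) below.

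As $d\to0$, $\cE_d$ and its first two derivatives converge to those of $\cE_0$, uniformly on bounded sets of the Sobolev space $H^1$. This is because products of $H^1$-bounded functions are precompact in $L^2$. The minimizers of $\cE_d$ therefore approach the orbit of the contact minimizer. On a slice normal to this orbit the Hessian stays strictly positive, so the slice contains just one nearby critical point $u$. Being unique, it inherits the axial symmetry. This proves (I). With compactness it also gives, for all normalized $\psi$,
\begin{equation}
\cE_d(\psi)-e\ge\delta^2/C,\qquad e=\cE_d(u), \label{eq:coer}
\end{equation}
where $\delta$ is the $H^1$ distance from $\psi$ to the orbit of $u$.

For (II) I use the following result of Lewin, Nam, Serfaty and Solovej (Theorem~2.2 of Ref.~\cite{LNSS}), whose condensation hypothesis is supplied by Sec.~3 of Ref.~\cite{LNR}. Let $H_N=\sum_jT_j+(N-1)^{-1}\sum_{i<j}w_{ij}$, where $T$ is bounded below and has compact resolvent. Let $w$ obey $-\frac12(T_1+T_2)-C\le w\le C(T_1+T_2+C)$; it need not be a multiplication operator (Sec.~2.1 of Ref.~\cite{LNSS}). Suppose that the Hartree minimizer $u$ is unique up to phase, that its Hessian is strictly positive on $u^\perp$, and that the exchange and pairing kernels are Hilbert--Schmidt. Then all states within $O(1)$ of the ground-state energy are completely condensed in $u$. After $N$ times the Hartree minimum is subtracted, each eigenvalue converges to the corresponding eigenvalue of the Bogoliubov Hamiltonian. After the particles in $u$ are removed, the eigenvectors converge along subsequences.

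This result does not apply to $H$, whose minimizer can be rotated. I apply it to
\begin{equation}
H'=H-\Omega L_z+\frac{2\kappa}{N-1}\sum_{i<j}\vl_i\cdot\vl_j,\qquad\kappa=0\ \text{or}\ 3\Omega,
\end{equation}
with a small fixed $\Omega>0$. The new pair term is bounded by $\kappa(\vl_1^2+\vl_2^2)$ and adds kernels of finite rank. The Hartree energy is $\cE'=\cE_d+\kappa|\vm|^2-\Omega m_z$, where $\vm=\langle\psi,\vl\psi\rangle$. Since $u$ is an eigenfunction of $\ell_z$, both $|\vm|-\frac12$ and $|\vm|^2-\frac14$ are $O(\delta^2)$. Equation (\ref{eq:coer}) then gives
\begin{equation}
\cE'(\psi)-\cE'(u)\ge(C^{-1}-C\Omega)\,\delta^2+\Omega\,(|\vm|-m_z).
\end{equation}
Near the orbit, $\vm$ points along the axis of the nearest vortex up to an angle $O(\delta)$, so the last term grows quadratically with the tilt of that axis. For small $\Omega$, $u$ is thus the unique minimizer and is nondegenerate. In particular
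\[
H'\ge N(e+\kappa/4-\Omega/2)-C.
\]

Evaluate this inequality in the member $L_z=L$ of a multiplet of energy $E$. The choice $\kappa=0$ gives $E-Ne\ge\Omega(L-N/2)-C$. For $L\le N/2$ take $\kappa=3\Omega$, and use $2\sum_{i<j}\vl_i\cdot\vl_j\le{\bf L}^2$ together with $L(L+1)/(N-1)\le L/2+C$. This gives $E-Ne\ge\frac12\Omega(N/2-L)-C$. Since $E_0\le Ne$, the bound on $|L-N/2|$ in (II) follows.

To count the levels, set $\kappa=0$. The rotation shifts each frequency by $-\Omega k$ and leaves the modes unchanged. By (I) there is exactly one mode of zero frequency at $\Omega=0$, which is built from $\ell_\pm u$. Its norm is $\|\ell_-u\|^2-\|\ell_+u\|^2=2\langle\ell_z\rangle=1$ when it is assigned $k=-1$. All other modes have $\omega_i>0$. Diagonalizing the strictly positive quadratic Hamiltonian \cite{NNS} gives the eigenvalues
\begin{equation}
{\rm const}+\sum_i\nu_i\omega_i-\Omega M,\qquad M=\sum_i\nu_ik_i-\nu_0,
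\end{equation}
where $\nu_0$ counts the quanta of the zero mode. Removing the particles in $u$ maps $L_z-N/2$ exactly to $M$. The convergence of joint eigenvectors therefore gives convergence of the eigenvalues in each sector $L_z=N/2+n$ separately.

The multiplets with $L=N/2+n$ are obtained from that sector by deleting a copy of the sector $L_z=N/2+n+1$. In the limit, this copy consists of the states with $\nu_0\ge1$, and what remains is Eq.~(\ref{eq:spec}). Only finitely many $n$ can compete for the ground state, and the configuration with all $\nu_i=0$ is the unique lowest one. Finally, the strictly positive Hessians converge in $H^1$ as $d\to0$, so their frequencies converge. This proves (II).

For (III), put $r=\theta+\xi$ and $\Lambda=\ln(1/\xi)$. From now on constants may depend on $k$ and $l$ but not on $\mu$, and $\asymp$ denotes equality up to such constants. With $\chi=\sin^2(\theta/2)$ and $\epsilon=2/\mu\le1$, the function $f_1=\sqrt{\chi/(\chi+\epsilon)}$ obeys
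\[
\frac{D^\dagger Df_1}{f_1}=\frac12+\frac{2-3\chi}{2(\chi+\epsilon)}-\frac{3\chi(1-\chi)}{4(\chi+\epsilon)^2}\le\frac2{\chi+\epsilon}=\mu(1-f_1^2).
\]
Integrating $fD^\dagger Df_1-f_1D^\dagger Df$ over the set where $f_1>f$ shows that this set is empty. By Eq.~(\ref{eq:y}), $f/\sin(\theta/2)$ changes only by a bounded factor for $\theta<\xi$, and $f'\le Vf$. Hence
\begin{equation}
f\asymp\frac\theta r,\quad 1-f^2\le\frac{C\xi^2}{r^2},\quad 0\le f'\le\frac Cr,\quad\int_0^\pi f'r^2d\theta\le C\xi^2\Lambda, \label{eq:prof}
\end{equation}
where the last bound follows from the second by parts.

Take $k\ge1$ and write $\zeta=(\alpha,\beta)=(a+b,a-b)$. Equation (\ref{eq:bdg}) reads $Q_k(\zeta,\cdot)=\omega B(\zeta,\cdot)$, with the quadratic forms
\begin{equation}
Q_k=2\int\bigl[a\,h_ka+b\,h_{-k}b+\mu f^2(a+b)^2\bigr]\ge0,\qquad B=2\int\alpha\beta.
\end{equation}
A solution with $\omega<0$ represents a mode with angular momentum $-k$ and frequency $|\omega|$. The null vector of $Q_1$ has components $a_0=f'-Vf<0$ and $b_0=f'+Vf>0$; I denote $(f',-Vf)$ by $z$. The essential estimate is
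\begin{equation}
\|\zeta\|^2\equiv\int\bigl[\beta'^2+\mu\alpha^2+\beta^2/r^2\bigr]\le CQ_k(\zeta), \label{eq:norm}
\end{equation}
where for $k=1$ a multiple of $z$ has been subtracted to make $b(\xi)=0$.

On dropping the centrifugal terms and using Eq.~(\ref{eq:prof}), it is enough to bound $\int(a^2+b^2)/r^2$ by $CQ_k$. For $k\ge2$ this follows from
\begin{equation}
Q_k-Q_{k-1}\ge2\int(a^2+b^2)/s^2. \label{eq:mono}
\end{equation}
For $k=1$ I factor out the null vector, as is done in the plane \cite{dPFK}. It suffices to treat functions supported away from the poles, which are dense. With $a=a_0X$ and $b=b_0Z$,
\begin{equation}
Q_1=2\int\bigl[a_0^2X'^2+b_0^2Z'^2+\mu f^2|a_0|b_0(X-Z)^2\bigr].
\end{equation}
Here $Z(\xi)=0$ and $b_0\asymp(\pi-\theta)/r$. Put $w_1=\theta(\pi-\theta)^3/r^2$ and $w_0=w_1/r^2$. The products $\int_\theta^\pi w_0\,d\theta\int_\xi^\theta w_1^{-1}d\theta$ for $\theta>\xi$, and $\int_0^\theta w_0\,d\theta\int_\theta^\xi w_1^{-1}d\theta$ for $\theta<\xi$, are uniformly bounded. This is the criterion for the weighted Hardy inequality \cite{Muck}, which gives $\int b^2/r^2\le C\int b_0^2Z'^2$. Next, Eq.~(\ref{eq:y}) gives
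\[
\frac{|a_0|}{b_0}=\frac{A-y}{A+y}\le\min(1,C\mu f^2r^2).
\]
Therefore $a^2/r^2\le2b^2/r^2+C\mu f^2|a_0|b_0(X-Z)^2$, and Eq.~(\ref{eq:norm}) follows.

For $k\ge2$ put $B_*=B$. For $k=1$ remove the zero mode by defining
\[
B_*(\zeta,\tilde\zeta)=B(\zeta,\tilde\zeta)-B(z,\zeta)B(z,\tilde\zeta)/B(z,z).
\]
The nonzero frequencies are then the inverse eigenvalues of the self-adjoint operator $S$ defined by $B_*(\zeta,\tilde\zeta)=Q_k(S\zeta,\tilde\zeta)$. It acts in the space with scalar product $Q_k$, taken modulo $z$ if $k=1$. As approximate eigenvectors take
\[
\zeta_l^\pm=(\gamma fY,fY),\quad Y=P_l^k(\cos\theta),\quad\lambda=l(l+1),\quad\omega_0=\pm\sqrt{2\mu\lambda},\quad\gamma=\lambda/\omega_0,
\]
with the convention $P_l^1=-\partial_\theta P_l$. Equation (\ref{eq:f}) gives $(Q_k-\omega_0B)(\zeta_l^\pm,\tilde\zeta)=\int(R_1\tilde\alpha+R_2\tilde\beta)$, where
\begin{align}
R_1&=\gamma(\lambda fY-2f'Y')+2kAfY/s^2-\omega_0(1-f^2)fY,\nonumber\\
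R_2&=-2f'Y'+2k\gamma AfY/s^2. \label{eq:res}
\end{align}
From Eq.~(\ref{eq:prof}) and $|Y|\le Cs$ one finds $\int R_1^2\le C\Lambda$ and $\int r^2R_2^2\le C\xi^2\Lambda$. For $k=1$, the same bounds and $\int VY=2\pi$ give
\begin{gather}
B(z,z)=-2\pi+O(\xi^2\Lambda),\qquad B(z,\zeta_l^\pm)=-2\pi\gamma+O(\xi^2\Lambda),\nonumber\\
|B(z,\tilde\zeta)|\le C\xi\sqrt\Lambda\,\|\tilde\zeta\|. \label{eq:Bz}
\end{gather}
Also $B_*(\zeta_l^\pm)=2\gamma\int Y^2+O(\xi^2)$, so that $Q_k(\zeta_l^\pm)\asymp1$. By Eq.~(\ref{eq:norm}), the $\zeta_l^\pm$ are thus eigenvectors of $S/\xi$ up to errors $O(\xi\sqrt\Lambda)$, with the distinct eigenvalues $\pm(2\lambda)^{-1/2}$.

No eigenvalue is missed in this way. Let $Q_k(\tilde\zeta)=1$, and let $\tilde\zeta$ be orthogonal to all $\zeta_l^\pm$ with $l\le l_0$. The estimates just made give $B(\zeta_l^\pm,\tilde\zeta)=O(\xi^2\sqrt\Lambda)$ for both signs. Their difference gives $\int Y\tilde\beta\to0$. By Eq.~(\ref{eq:norm}), $\tilde\beta$ lies in a fixed compact subset of $L^2$, and the functions $P_l^k$ are complete. Hence $\int\tilde\beta^2$ is arbitrarily small once $l_0$ and then $\mu$ are large, and so is $|B_*(\tilde\zeta)|/\xi$. It follows that, outside an arbitrarily small interval around zero, $S/\xi$ has exactly one eigenvalue near each $\pm(2\lambda)^{-1/2}$ and no others.

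An isolated eigenvalue differs from the Rayleigh quotient by at most the squared error divided by the gap \cite{Kato}. Thus $\omega=Q_k(\zeta_l^\pm)/B_*(\zeta_l^\pm)+O(\xi\Lambda)$. Equations (\ref{eq:prof}), (\ref{eq:res}) and (\ref{eq:Bz}) give
\begin{equation}
(Q_k-\omega_0B_*)(\zeta_l^\pm)=4k\gamma\int\frac{AY^2}{s^2}-2\pi\lambda\gamma\,\delta_{k1}+O(\xi^2\Lambda).
\end{equation}
The Legendre integrals are $\int AY^2/s^2=\frac{2l+1}{4k}\int Y^2$ and, for $k=1$, $\int Y^2=4\pi\lambda/(2l+1)$. Division by $B_*$ yields Eq.~(\ref{eq:asym}). The first term above is the Doppler shift of sound in the vortex flow. The second is due to the motion of the core and halves the shift for $|k|=1$, as is familiar from the scattering of sound by a free vortex \cite{PF}.

It remains to minimize (\ref{eq:spec}); take $n>0$, the other sign being alike. By Eq.~(\ref{eq:mono}), a quantum with $k>n$ costs at least $\omega_{n+1,n+1}>\omega_{n,n}$. If no quantum has $k\ge n$, then at least two quanta have positive $k$, with a sum of at least $n$. Since $0.41<\sqrt{k(k+1)}-k<0.5$, they cost at least $\sqrt{2\mu}\,(n+0.82)-C$, which also exceeds $\omega_{n,n}$. This proves (III).

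The comparison with an electron can now be made for eigenstates. In any of the multiplets (\ref{eq:spec}) with $n\ge0$, let $\Phi$ be the member with $L_z=N/2$. It is completely condensed in a vortex at the north pole, because its value of $H-\Omega L_z$ is within $O(1)$ of the minimum. Let $\Phi_\vx$ be the same state rotated to the point $\vx$. The orthogonality of the rotation matrices gives
\begin{equation}
|L,L_z\rangle\propto\int d^2x\;\overline{{\cal D}^{\,N/2+n}_{L_z,\,N/2}(\vx)}\;\Phi_\vx. \label{eq:HWform}
\end{equation}
The weights are the wave functions of a charge in the $n$-th Landau level of $N$ flux quanta \cite{WY}. Tang's form of the wave function is therefore exact once the Feynman function is replaced by $\Phi$. The degeneracy $N+1+2n$ amounts to one state per particle, as he found.

An equally spaced ladder is obtained, at every coupling, by placing $n$ quanta in the lowest mode with $k=1$. Its frequency $\omega_c$ is a cyclotron frequency in the sense that the vortex goes around a circle. To see this for the contact interaction, note that $Q_1-\omega_cB$ is nonnegative and vanishes on this mode. Replacing $(a,b)$ by $(-|a|,|b|)$ does not raise the form, so the new pair also solves Eq.~(\ref{eq:bdg}), and the strong maximum principle gives $b(0)\neq0$. The zero of the condensate is then displaced from the pole in proportion to $b(0)e^{i\omega_c\tau}$, and it circulates in the sense of the flow. In ordinary units, with $\xi$ now the healing length itself,
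\begin{equation}
\hbar\omega_c=\sqrt2\,\frac{\hbar c}R+\frac{3\hbar^2}{8mR^2}\Bigl[1+O\Bigl(\frac\xi R\ln\frac R\xi\Bigr)\Bigr].
\end{equation}

The spectrum nevertheless differs from the variational one in three ways. First, the gap falls as $1/R$, since on a large sphere the orbiting vortex is carried by the longest sound wave. A mass defined by $h\rho/\omega_c$, with $\rho$ the number density, grows linearly with $R$ and not logarithmically. Second, the lowest level with $L=N/2+n$ lies at $\sqrt{n(n+1)}\,\hbar c/R$ to leading order, so the spacing of these levels decreases with $n$. Third, there are equally low levels with $L<N/2$. They contain no state with $L_z=N/2$, and no superposition of axially symmetric Feynman functions can reach them. These conclusions are proved for the successive limits $N\to\infty$, $d\to0$ and $R/\xi\to\infty$. They do not cover the thermodynamic limit at fixed density, nor a strongly interacting liquid.

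In conclusion, a vortex in a weakly interacting Bose gas on a sphere has degenerate Landau levels that are eigenstates of the many-body Hamiltonian. Their degeneracy and weighting functions are those of an electron in a magnetic field, while their spacing is set by the speed of sound.

\begin{thebibliography}{99}
\bibitem{HW} F.~D.~M. Haldane and Y.-S. Wu, Phys. Rev. Lett. {\bf 55}, 2887 (1985).
\bibitem{Tang1} J.-M. Tang, {\em Variational wave functions of a vortex in cyclotron motion}, arXiv:cond-mat/0005481.
\bibitem{Tang2} J.-M. Tang, {\em Cyclotron motion of a quantized vortex in a superfluid}, arXiv:cond-mat/9812438.
\bibitem{GCM} D.~L. Hill and J.~A. Wheeler, Phys. Rev. {\bf 89}, 1102 (1953); R.~E. Peierls and J. Yoccoz, Proc. Phys. Soc. A {\bf 70}, 381 (1957); R.~E. Peierls and D.~J. Thouless, Nucl. Phys. {\bf 38}, 154 (1962).
\bibitem{NAT} Q. Niu, P. Ao, and D.~J. Thouless, Phys. Rev. Lett. {\bf 72}, 1706 (1994).
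\bibitem{AAG} A. Auerbach, D.~P. Arovas, and S. Ghosh, Phys. Rev. B {\bf 74}, 064511 (2006).
\bibitem{DAN} E. Demircan, P. Ao, and Q. Niu, Phys. Rev. B {\bf 54}, 10027 (1996).
\bibitem{TA} D.~J. Thouless and J.~R. Anglin, Phys. Rev. Lett. {\bf 99}, 105301 (2007).
\bibitem{Chen} X.-Y. Chen, L. Jiang, W.-K. Bai, T. Yang, and J.-H. Zheng, arXiv:2407.19690.
\bibitem{Sei} R. Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011).
\bibitem{LNSS} M. Lewin, P.~T. Nam, S. Serfaty, and J.~P. Solovej, Commun. Pure Appl. Math. {\bf 68}, 413 (2015); arXiv:1211.2778.
\bibitem{NS} P.~T. Nam and R. Seiringer, Arch. Ration. Mech. Anal. {\bf 215}, 381 (2015).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
\bibitem{Mir} P. Mironescu, C. R. Acad. Sci. Paris S\'er. I {\bf 323}, 593 (1996).
\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei, and W. Yang, arXiv:2608.15957.
\bibitem{mag} {\em Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg--Landau energy}, arXiv:2612.37158.
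\bibitem{LNR} M. Lewin, P.~T. Nam, and N. Rougerie, Adv. Math. {\bf 254}, 570 (2014); arXiv:1303.0981.
\bibitem{NNS} P.~T. Nam, M. Napi\'orkowski, and J.~P. Solovej, J. Funct. Anal. {\bf 270}, 4340 (2016).
\bibitem{dPFK} M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. {\bf 2004}, 1511.
\bibitem{Muck} B. Muckenhoupt, Studia Math. {\bf 44}, 31 (1972).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. {\bf 4}, 334 (1949).
\bibitem{PF} L.~P. Pitaevskii, Sov. Phys. JETP {\bf 8}, 888 (1959); A.~L. Fetter, Phys. Rev. {\bf 136}, A1488 (1964).
\bibitem{WY} T.~T. Wu and C.~N. Yang, Nucl. Phys. B {\bf 107}, 365 (1976).
\end{thebibliography}

\end{document}
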